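\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\let\la\langle
\let\ra\rangle
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\W{\mathcal W}
\def\LL{\mathcal L}
\def\A{\mathcal A}
\def\HH{\mathcal H}
\def\DD{\mathcal D}
\def\pt{\mathrm{pt}}
\def\sL{\mathsf L}
\def\sM{\mathsf M}
\def\sN{\mathsf N}

\title[Abundance on conic bundles]{On abundance of real rational curves on rational surfaces with a conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the minimal real rational surfaces with real points and $K^2\le0$, that is, the minimal conic bundles with at least four real components. We prove that the Welschinger number for real point constraints on one component is positive in every real class whose Gromov--Witten invariant is non-zero, and that the two numbers are logarithmically equivalent. By wall-crossing, this yields abundance of real rational curves on every real conic bundle with real points and $K^2\le-2$. The proof rests on a recursion with non-negative coefficients, whose initial values we compute through Picard's solution of the sixth Painlev\'e equation.
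\end{abstract}

\maketitle

\setlength\epigraphwidth{.68\textwidth}
\epigraph{\dots entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe.}{P.~Painlev\'e 1900, Analyse des travaux scientifiques.}

\section{Introduction}

\subsection{Problem and goals}
Welschinger numbers \cite{We} bound from below the number of real rational curves through given points of a real surface. Being signed counts, they give information only once cancellation is under control. For del Pezzo surfaces of degree $\ge2$ this was achieved by I.~Itenberg, V.~Kharlamov and E.~Shustin \cite{IKS1,IKS3,IKS4}. They established \emph{abundance}: if all the point constraints are real, then on the logarithmic scale there are as many real rational curves as complex ones.

Del Pezzo surfaces account for only finitely many deformation classes of minimal real rational surfaces. By Comessatti's classification, the other minimal surfaces with real points form one infinite series. These are the conic bundles $X\to\P^1$ with $2k\ge8$ singular fibers whose real locus consists of $k$ spheres. They have $K^2=8-2k\le0$. In \cite{FK}, S.~Finashin and V.~Kharlamov computed wall-crossing invariant counts on conic bundles for configurations with at most one real point. Our goal is to treat purely real configurations, and to prove existence and abundance of real rational curves for the whole series.

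\subsection{The count}
Let $X$ be a real rational surface, $L$ a connected component of $X_\R$, and $D$ a real divisor class with $m=-KD\ge2$. Choose $m-1$ generic points of $L$ and a generic tame real almost complex structure, and put
\[
W_L(D)=\sum_A(-1)^{s_L(A)}.
\]
Here $A$ runs over the real rational curves of class $D$ through the points, and $s_L(A)$ is the number of solitary nodes of $A$ \emph{lying in $L$}. This is a deformation invariant \cite{IKS3,BP}. The restriction to $L$ is essential: if $X_\R$ is disconnected and all solitary nodes enter the sign, the sum vanishes for $m\ge3$, see \cite{BP,Br2}.

The number of real curves in question lies between $|W_L(D)|$ and the genus $0$ Gromov--Witten invariant $GW(D)$. The same holds for algebraic curves if $X$ is generic in its deformation class, see \cite[\S3.5]{FK}.

Suppose that $X$ is a conic bundle with fiber class $C$. As in \cite{FK}, we call $(-KD,CD)$ the \emph{bi-level} of $D$. We write $\LL^{m,n}$ for the set of classes of bi-level $(m,n)$, and $\LL^{m,n}_\R$ for the real ones among them. If $X$ belongs to the above series, its real classes form the group $\Z K\oplus\Z C$. So there is exactly one real class of each bi-level $(m,n)\in2\Z\times2\Z$, and there are no others.

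\subsection{Main results}

\begin{theorem}\label{main}
Let $X$ be a minimal real conic bundle whose real locus consists of $k\ge4$ spheres, let $L$ be one of them, and let $D$ be a real class of bi-level $(m,n)$ with $m,n>0$. Then $W_L(D)>0$, and there is $c(D)\in\R$ such that, as $t\to\infty$,
\[
\log W_L(tD)=mt\log t+c(D)t+o(t).
\]
Moreover, $\log W_L(tD)=\log GW(tD)+O(t)$.
\end{theorem}

The only other real class with $GW\ne0$ is $C$, and $W_L(C)=1$. Thus, on these surfaces, whenever a complex rational curve of a real class $D$ passes through $-KD-1$ generic points of $L$, a real one does too.

\begin{theorem}\label{all-bundles}
Let $X$ be any real conic bundle with $K^2\le-2$, let $L$ be any component of $X_\R$, and let $m,n$ be positive even integers. Then $W_L(D)\ne0$ for some $D\in\LL^{m,n}_\R$, and both
\[
\log\sum_{D\in\LL_\R^{tm,tn}}|W_L(D)|\qquad\text{and}\qquad\log\sum_{D\in\LL^{tm,tn}}GW(D)
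\]
are equal to $mt\log t+O(t)$.
\end{theorem}

The proofs have two main ingredients. The first is a relation between Welschinger numbers in which no complex invariant appears. If $X_\R$ is connected, we write $W(D)$ for the Welschinger number with purely real constraints (now allowing $m=1$), and $W'(D)$ for the one with $m-3$ real points and one conjugate pair.

\begin{theorem}\label{quadratic}
Let $X$ be a real rational surface with connected non-empty real locus. For every real class $D$ with $m=-KD\ge3$,
\[
(4-\chi(X_\R))\,W(D)+(m-6)\,W'(D)=\frac12\sum\binom{m-2}{m_1-1}(D_1D_2)\,W(D_1)W(D_2).
\]
The sum is over ordered pairs of real classes with $D_1+D_2=D$ and $m_i=-KD_i\ge1$.
\end{theorem}

Fix $k\ge4$ and denote by $\W_{m,n}$ the number $W_L(D)$ for the class of bi-level $(m,n)$ on the minimal conic bundle. Combining Theorem \ref{quadratic} with Solomon's relations, we obtain a recursion for $\W_{m,n}$, $m\ge6$ (Theorem \ref{recursion}). Its input consists of $\W_{2,n}$, $\W_{4,n}$ and a series $P(q)$ of signed sums of Gromov--Witten invariants, defined in \eqref{P}.

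The second ingredient is a formula for this input, from which its signs can be read. Put
\[
\kappa=\frac{k-4}2=-\frac{K^2}4,\qquad \Theta=q\frac d{dq},\qquad\Delta=1+\kappa\Theta.
\]
Let $T_l=\zeta^l+\zeta^{-l}$, where $\zeta+\zeta^{-1}=2+8\kappa$; these are integers $\ge2$. Define power series $p(q)$ and $U(q)$ by
\begin{equation}\label{products}
\begin{aligned}
p&=4^{k-4}q\prod_{l\ge1}(1+p^{2l})^{4\kappa T_l},\\
U&=4\prod_{l\ge1}\Big(\frac{1+p^{2l-1}}{1-p^{2l-1}}\Big)^{4}\Big(\frac{1+p^{2l}}{1-p^{2l}}\Big)^{2T_l-4}.
\end{aligned}
\end{equation}

\begin{theorem}\label{initial}
We have $\Theta^3P=\dfrac{\Theta U}{\Delta U}\,\Theta\big(U(q)-U(-q)\big)$ and
\[
\sum_{j\ge0}\W_{2,2j}q^j=\frac18\big(3U(q)-U(-q)+\Theta\Delta P\big),\qquad
\sum_{j\ge0}\W_{4,2j}q^j=\frac12\,\Theta U\cdot\Delta U .
\]
\end{theorem}

\subsection{The relation to earlier work}
For $k=2,3$ the minimal conic bundles deform to del Pezzo surfaces, and positivity and logarithmic equivalence are contained in \cite{IKS3,IKS4}. For arbitrary $k$, E.~Brugall\'e \cite{Br1} computed Welschinger numbers in some special classes. Logarithmic asymptotics of $GW$ beyond the del Pezzo range were found in \cite{IKS2}. Their real counterpart was conjectured there for the plane blown up at real points. Theorem \ref{main} is the analogue of that conjecture for minimal surfaces; it does not settle the conjecture itself (see Section \ref{open}).

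Summation over bi-levels and the use of the symmetry of the root system $D_{2k}$ are taken from \cite{FK}. The wall-crossing argument is that of \cite{BP,IKS4,Br2}. Solomon's relations were proved by X.~Chen \cite{Ch}. Our proof of Theorem \ref{quadratic} is modelled on the flatness of the intersection form of a Frobenius manifold \cite{Du}; compare the open Virasoro constraints of \cite{BB}. Lemma \ref{magic} is a class-by-class variant of \cite[Theorem 1.3.2]{FK} in low degree, and the eigenvalue attached there to a Lagrangian sphere was studied in \cite{BM}. For the link between quantum cohomology and Painlev\'e VI, see \cite{Du,Ma}.

\subsection{Plan of the paper}
Section \ref{sect-wall} reduces the computation to a surface with one real sphere. Theorem \ref{quadratic} is proved in Section \ref{sect-quadratic}, and Theorem \ref{initial} in Section \ref{sect-initial}. Section \ref{sect-proof} contains the recursion and the proofs of Theorems \ref{main} and \ref{all-bundles}. Numerical values are given in Section \ref{sect-concluding}.

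\subsection{Conventions}
Homology is identified with cohomology, and $(\ ,\ )$ is the Poincar\'e pairing. For $\gamma\in H_2(X)$ we put $\bar\gamma=-\operatorname{conj}_*\gamma$, so that $\gamma$ is real when $\bar\gamma=\gamma$. The rational span of the real classes is denoted by $H^2_-$. All curve counts are zero in classes with $-KD\le0$. Sums over a fixed bi-level are finite by \cite[Lemma 1.2.1]{FK}.

\section{Wall-crossing}\label{sect-wall}

\subsection{Crossing one wall}
Let $X$ and $X'$ be real rational surfaces on the two sides of a real Morse--Lefschetz family, with $\chi(X'_\R)=\chi(X_\R)+2$. The vanishing class $S$ is real on $X$, and the real classes of $X'$ are the real classes of $X$ orthogonal to $S$.

Let $L$ be a component of $X_\R$. We assume that the real vanishing cycle is either disjoint from $L$, in which case we put $\varepsilon=1$, or meets $L$ along a non-separating circle, in which case we put $\varepsilon=-1$. In both cases $L$ gives rise to one component $L'$ of $X'_\R$.

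\begin{proposition}\label{wall}
The function $W_L$ is invariant under the reflection in $S$. For every real class $D$ of $X'$ with $-KD\ge2$,
\[
W_{L'}(D)=\sum_{j\in\Z}\varepsilon^jW_L(D+jS).
\]
\end{proposition}

\begin{proof}
For the original Welschinger signs the formula is \cite[Theorem 2.1]{Br2}, and we argue in the same way. Deform $X$ so that $S$ is represented by a real symplectic sphere. Take a generic real almost complex structure making this sphere holomorphic, and $-KD-1$ generic points of $L$. Let $A$ be a real irreducible rational curve through them with $KA=KD$, meeting the sphere in $a$ real points and $b$ conjugate pairs. The real Abramovich--Bertram formula \cite[Theorem 2.5]{BP} states that $W_L$ and $W_{L'}$ are the sums of the following contributions of such curves, each taken with the sign $(-1)^{s_L(A)}$:
\begin{itemize}
\item to $W_L([A]+iS)$, the coefficient of $x^i$ in $(1+x)^a(1+x^2)^b$;
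\item to $W_{L'}([A]+bS)$, the number $(2\varepsilon)^b$, provided $a=0$.
\end{itemize}
The polynomial is palindromic of degree $AS$, which gives the first claim. For the second, evaluate the polynomial at $x=\varepsilon$, noting that $a=0$ if $\varepsilon=1$.
\end{proof}

\subsection{Reduction to one sphere}\label{one-sphere}
Let $Y$ be the ellipsoid blown up at $k$ generic pairs of conjugate points, so that $Y_\R=S^2$. Denote by $B,\bar B$ the classes of the rulings and by $E_i,\bar E_i$ the exceptional classes, and put $H=B+\bar B$. The class $C=H-E_1-\bar E_1$ defines a real conic bundle with $2k$ singular fibers.

\begin{proposition}\label{spheres}
Let $X$ be a real conic bundle with $2k$ singular fibers whose real locus is a non-empty union of spheres, for instance $X=Y$. For each of these spheres $L$ and all even $m\ge2$, $n\ge0$,
\[
\sum_{D\in\LL^{m,n}_\R}W_L(D)=\W_{m,n}.
\]
\end{proposition}

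\begin{proof}
By \cite[Corollary 2.2.4 and \S2.6]{FK} we may assume that $X$ is given by a diagonal equation, and that each sphere lies between two roots of the same coefficient. Merging these roots and making them imaginary removes the sphere. In this way we remove all the spheres except $L$ and arrive at a deformation of $Y$.

Each wall crossed has $\varepsilon=1$ and $SK=SC=0$. Since the real locus has no $1$-homology, the intersection number of any two real classes is even \cite[\S3.2]{FK}. Hence every real class on the side with fewer spheres is uniquely of the form $D+jS$ with $DS=0$ and $j\in\Z$. By Proposition \ref{wall}, the sum for $X$ equals the sum for $Y$. This applies in particular to the minimal conic bundle.
\end{proof}

The classes $C-E_i-\bar E_i$, $2\le i\le k$, span the orthogonal complement of $\la K,C\ra$ in $H^2_-(Y)$. Each of them is the vanishing class of a wall with $\varepsilon=1$, reached by moving the $i$-th pair of points into a real fiber without real points. The reflection invariance in Proposition \ref{wall} therefore gives, on $Y$,
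\begin{equation}\label{moment}
\sum_{D\in\LL^{m,n}_\R}W(D)\,D\in\la K,C\ra\otimes\Q .
\end{equation}
So, in sums weighted by $W$, classes can be replaced by their projections to $\la K,C\ra\otimes\Q$ when computing intersection numbers. For bi-levels $(m_1,n_1)$ and $(m_2,n_2)$, the projections have intersection number
\begin{equation}\label{pairing}
\tfrac12(m_1n_2+m_2n_1)+\kappa n_1n_2 .
\end{equation}

\section{A quadratic relation}\label{sect-quadratic}

\subsection{Solomon's relations}
Let $X$ be a real rational surface with connected non-empty real locus. Let $W(D,l)$ be the Welschinger number with $l$ conjugate pairs and $r=-KD-1-2l$ real points. Put $\epsilon_\gamma=(-1)^{\gamma\bar\gamma}$ and
\[
F=\sum_{D,l}2^{1-l}W(D,l)\,Q^D\frac{u^r}{r!}\frac{v^l}{l!},\qquad
\Phi=\sum_\gamma\epsilon_\gamma GW(\gamma)\,Q^{\gamma+\bar\gamma}\frac{v^{-K\gamma-1}}{(-K\gamma-1)!}.
\]
These are formal series, completed with respect to an ample degree. They lie in an integral domain, and we work in its field of fractions.

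Put $\nabla Q^D=\frac12D\,Q^D$, $\partial_a=(a,\nabla)$ for $a\in H^2_-$, and $\la f,g\ra=(\nabla f,\nabla g)$. Subscripts denote derivatives. In this notation, the two relations of \cite[Theorem 1]{CZ} say that for $a,b\in H^2_-$,
\begin{align}
(ab)F_{uv}+\la\Phi_{ab},F_u\ra+\Phi_{abv}&=F_{au}F_{bu}-F_{ab}F_{uu},\label{S1}\\
(ab)F_{vv}+\la\Phi_{ab},F_v\ra-\la\Phi_{av},F_b\ra&=F_{av}F_{bu}-F_{ab}F_{uv}.\label{S2}
\end{align}
The difference between $\partial_v$ of \eqref{S1} and $\partial_u$ of \eqref{S2} is $\partial_b$ of the equation
\begin{equation}\label{S3}
\la\Phi_{av},F_u\ra+\Phi_{avv}=F_{au}F_{uv}-F_{av}F_{uu}.
\end{equation}
Since $b$ is arbitrary and there is no term $Q^0$, equation \eqref{S3} holds. From now on all series are evaluated at $v=0$.

The map $\gamma\mapsto\epsilon_\gamma Q^{\gamma+\bar\gamma}$ is multiplicative. Let $\star$ be the small quantum product on $H^*(X)$ in which a class $\gamma$ is counted with this weight. Then $\HH=H^0\oplus H^2_-\oplus H^4$ is a subalgebra. Put
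\[
I=u\cdot\pt+\nabla F+F_v\cdot1\in\HH .
\]
For $a\in H^2_-$ we have
\begin{equation}\label{vector}
a\star I_u=F_{au}I_u-F_{uu}I_a.
\end{equation}
Indeed, pairing with $1$ gives a tautology, pairing with $b\in H^2_-$ gives \eqref{S1}, and pairing with $\pt$ gives \eqref{S3}.

\subsection{Proof of Theorem \ref{quadratic}}
Consider the derivations
\[
\DD_1=-\frac1{F_{uu}}\partial_u,\qquad \DD_a=\partial_a-\frac{F_{au}}{F_{uu}}\partial_u\quad(a\in H^2_-).
\]
They commute, because each commutator is a multiple of $\partial_u$ that annihilates $F_u$. Put $J=-\DD_1I$ and $J'=-\DD_1J$. By \eqref{vector}, and since $\star$ does not depend on $u$,
\[
\DD_aI=-a\star J,\qquad \DD_aJ=-a\star J'\qquad\text{for $a\in H^2_-$ and for $a=1$.}
\]

Let $\Lambda$ act on $H^0,H^2,H^4$ by $\frac32,\frac12,-\frac12$ respectively. Its adjoint is $\Lambda^*=1-\Lambda$. The derivation $\partial_{-K}-\frac12u\partial_u=\DD_{-K}-F_u\DD_1$ sends $I$ to $\Lambda I$. Hence $\Lambda I=(F_u+K)\star J$. Applying $-\DD_1$, we get $(F_u+K)\star J'=-\Lambda^*J$. Therefore
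\[
\DD_a(J,\Lambda I)=-\big(a\star J',(F_u+K)\star J\big)-(\Lambda^*J,a\star J)=0 .
\]
So $(J,\Lambda I)=(I_u,\Lambda I)/F_{uu}$ is annihilated by $\partial_u$ and by all $\partial_a$. Comparing leading monomials of numerator and denominator shows that such a quotient is a rational constant, which we call $c/4$. Explicitly,
\begin{equation}\label{virasoro}
\frac c2F_{uu}+uF_{uv}-3F_v=\la F_u,F\ra .
\end{equation}
The coefficient of $Q^Du^{m-3}/(m-3)!$ in \eqref{virasoro}, symmetrized in $D_1,D_2$, is the required identity with $c$ in place of $4-\chi(X_\R)$.

Up to deformation, $X$ is one of the following: the plane blown up at $\rho$ real points and some conjugate pairs; the hyperboloid blown up at conjugate pairs; the ellipsoid blown up at conjugate pairs. Take for $D$ the pull-back of a line in the first case, and of a hyperplane section in the others. Then $W(D)=W'(D)=1$, which also shows that $F_{uu}\ne0$. The identity reads $c-3=\rho$, $c-2=2$ and $c-2=0$, respectively. In each case $c=4-\chi(X_\R)$.\qed

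\subsection{The levels $m=2$ and $m=4$ on $Y$}
Now let $X=Y$ and $e=B-\bar B$. Then $\epsilon_\gamma=(-1)^{\gamma e}$. The reflection in $e$ preserves $\star$ and fixes $\HH$. Hence $a\star e=\chi_+(a)e$ for $a\in\HH$, where $\chi_+$ is a character of $\HH$. On $H^2_-$ we have $\chi_+(a)=\partial_a\lambda_+$, where
\[
\lambda_+=-\frac12\sum_{-K\gamma=1}\epsilon_\gamma(\gamma e)^2GW(\gamma)\,Q^{\gamma+\bar\gamma}.
\]

\begin{lemma}\label{magic}
Let $\xi=I_u|_{u=0}$. Then $(\xi,a)=\chi_+(a)$ for all $a\in\HH$. Moreover, $F_u|_{u=0}=\lambda_+$ and $F_{uuu}|_{u=0}=(\xi,\xi)$.
\end{lemma}

\begin{proof}
Put $u=0$. Since $F$ is odd in $u$, \eqref{vector} gives $a\star\xi=F_{au}\xi$. Consider the coefficient of $Q^H$ in
\[
\chi_+(\xi)=\chi_+(\pt)+\la F_u,\lambda_+\ra+F_{uv}.
\]
The first term contributes $1$, coming from $B$ and $\bar B$. The second contributes nothing, since all monomials of $F_u$ and $\lambda_+$ have positive degree with respect to $H$. The third contributes $W'(H)=1$. So $\chi_+(\xi)\ne0$.

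Applying $\chi_+$ to $a\star\xi=F_{au}\xi$ now gives $(\xi,a)=F_{au}=\chi_+(a)$ on $H^2_-$, whence $F_u=\lambda_+$. Next, $(\xi,a\star b)=\chi_+(a)\chi_+(b)$, so the equality $(\xi,a)=\chi_+(a)$ extends to $\HH$. Finally, the $u$-derivative of \eqref{virasoro}, with $c=2$, gives $F_{uuu}=2F_{uv}+\la F_u,F_u\ra=(\xi,\xi)$.
\end{proof}

\section{Initial values}\label{sect-initial}

\subsection{Three characters}
In this section we specialize $Q^D$ to $q^{CD/2}$. So $\star$ counts a class $\gamma\in H_2(Y)$ with weight $(-1)^{\gamma e}q^{C\gamma}$, and the ground field is $\Q((q))$. Put
\begin{equation}\label{P}
P=\sum_{j\ge0}P_jq^j=\sum_{-K\gamma=1}(-1)^{\gamma e}GW(\gamma)\,q^{C\gamma}.
\end{equation}
The classes $C$ and $C'=-K+\kappa C$ are isotropic, and $CC'=2$. For series that are summed, like $P$, over classes with $-K\gamma=1$, we have $\partial_C=\Theta$ and $\partial_{C'}=\Delta$. The part of $\la\ ,\ \ra$ coming from $\la K,C\ra$ is then
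\[
\la f,g\ra=\tfrac12(\Theta f\cdot\Delta g+\Theta g\cdot\Delta f),
\]
and we use the symbol in this sense throughout the section.

Choose one component in each singular fiber, the first two being $B-E_1$ and $\bar B-E_1$. Subtracting $\frac12C$ from them gives an orthogonal basis $x_1,\dots,x_{2k}$ of $\la K,C\ra^\perp\otimes\Q$ with $x_i^2=-1$. The reflections in the roots $x_i\pm x_j$ preserve $GW$ \cite[Lemma 4.4.1]{FK}. Put $e_\pm=x_1\mp x_2$, so that $e_+=e$.

The group generated by the reflections in $e_\pm$ and in $x_i\pm x_j$, $3\le i<j$, preserves $\star$. Under this group
\[
H^*(Y)=\A\oplus\la e_+\ra\oplus\la e_-\ra\oplus\la x_3,\dots,x_{2k}\ra,\qquad\A=\la1,K,C,\pt\ra .
\]
Here $\A$ is the subalgebra of invariants, and the other summands are absolutely irreducible and pairwise non-isomorphic. So $\A$ acts on them through characters $\chi_+,\chi_-,\chi_0$. For $a\in\la K,C\ra$ we have $\chi_i(a)=\partial_a\lambda_i$, where, with $e_0=x_3-x_4$,
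\[
\lambda_i=-\frac12\sum_{-K\gamma=1}(-1)^{\gamma e}(\gamma e_i)^2GW(\gamma)\,q^{C\gamma}.
\]
At bi-level $(1,0)$ only the components of singular fibers contribute. At bi-level $(1,1)$ only the $2^{2k-1}$ exceptional sections do; they have $\gamma x_i=\pm\frac12$, with a fixed parity of the number of minus signs. Hence
\begin{equation}\label{first-terms}
\lambda_\pm=2\pm2^{2k-3}q+O(q^2),\qquad\lambda_0=-2+O(q^2).
\end{equation}
Define $\xi_i\in\A$ by $(\xi_i,a)=\chi_i(a)$, so that $a\star\xi_i=\chi_i(a)\xi_i$. Put $U_\pm=\lambda_\pm-\lambda_0$.

\begin{lemma}\label{characters}
We have $\la U_+,U_-\ra=0$ and $(\xi_\pm,\xi_\pm)=\Theta U_\pm\cdot\Delta U_\pm$. For $a,b,c\in\la K,C\ra\otimes\Q$,
\begin{equation}\label{cubic}
P_{abc}-(bc)\partial_a\lambda_0-(ac)\partial_b\lambda_0-(ab)\partial_c\lambda_0
=\sum_\pm\frac{\partial_aU_\pm\,\partial_bU_\pm\,\partial_cU_\pm}{\Theta U_\pm\cdot\Delta U_\pm}.
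\end{equation}
\end{lemma}

\begin{proof}
By \eqref{first-terms} the three characters are distinct, so the $\xi_i$ are pairwise orthogonal. Let us show that $(\xi_0,\xi_0)=0$. For $l\ge5$, changing the signs of $x_3$ and $x_l$ changes the sign of $x_3\star x_4$. So this product is a multiple of $x_3$. Likewise it is a multiple of $x_4$, and so it vanishes. The element $x_3\star x_3$ is fixed by these sign changes and by the reflections in $e_\pm$. It therefore lies in $\A$ and equals $-\xi_0$. Thus $\xi_0\star x_4=0$, that is, $(\xi_0,\xi_0)=\chi_0(\xi_0)=0$.

The vectors $\xi_\pm-\xi_0$ have no $\pt$-component, and their $H^2$-components are $\nabla U_\pm$. Pairing them with each other gives the first two claims.

In particular $(\xi_\pm,\xi_\pm)\ne0$, and $\pi_\pm=\xi_\pm/(\xi_\pm,\xi_\pm)$ are orthogonal idempotents with $(\pi_\pm,1)=1/(\xi_\pm,\xi_\pm)$. The remaining factor of $\A$ is two-dimensional and contains the non-zero nilpotent $\xi_0$. It is therefore local, with residue character $\chi_0$ and maximal ideal of square zero. Consequently
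\[
(a-\chi_0(a))\star(b-\chi_0(b))\star(c-\chi_0(c))=\sum_\pm\partial_aU_\pm\,\partial_bU_\pm\,\partial_cU_\pm\ \pi_\pm .
\]
Pairing with $1$ gives \eqref{cubic}.
\end{proof}

\subsection{A differential system}
Put $z=\Theta U_+/\Delta U_+$. The relation $\la U_+,U_-\ra=0$, together with \eqref{cubic} for $(C,C,C)$ and $(C',C',C')$, gives
\begin{equation}\label{system}
\Theta U_\pm=\pm z\Delta U_\pm,\qquad\Theta^3P=z^2\Delta(U_++U_-),\qquad z\Delta^3P=\Delta(U_+-U_-).
\end{equation}
By \eqref{first-terms}, the initial conditions are
\begin{equation}\label{conditions}
U_\pm(0)=4,\qquad z=2^{2k-5}q+O(q^2).
\end{equation}
Since $\Delta$ is injective on power series, \eqref{cubic} for $(C,C',C')$ gives
\begin{equation}\label{lambda0}
4\lambda_0=\Theta\Delta P-U_+-U_- .
\end{equation}

\begin{lemma}\label{unique}
The system \eqref{system}, \eqref{conditions} has at most one solution $(U_\pm,z,P)$ in power series.
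\end{lemma}

\begin{proof}
The first equation determines $U_\pm$ from $z$, and the second determines $P-P_0$. The coefficient of $q$ in the third gives $P_0=8(1+\kappa)$. Suppose that for two solutions the series $z$ differ by $hq^j+O(q^{j+1})$, where $j\ge2$. Then the series $U_\pm$ differ by $\pm4hq^j/j+O(q^{j+1})$, and the series $P$ by $O(q^{j+1})$. The coefficient of $q^j$ in the third equation gives $8(1+\kappa)h=8(1+\kappa j)h/j$. So $h=0$.
\end{proof}

\subsection{Solution in theta functions}

\begin{proposition}\label{solution}
We have $U_\pm(q)=U(\pm q)$, where $U$ is given by \eqref{products}.
\end{proposition}

\begin{proof}
Within this proof let $U_\pm$ stand for $U(\pm q)$. Then \eqref{conditions} holds, and by Lemma \ref{unique} it suffices to verify \eqref{system} for some power series $P$. The system is invariant under rescaling of $q$. So we may drop the factor $4^{k-4}$ and treat $\kappa$ as a real parameter. The coefficients of $U_\pm$, $z$ and $P$, the latter determined as in Lemma \ref{unique}, are polynomials in $\kappa$. It is therefore enough to consider $\kappa>0$.

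\emph{Step 1: the first equation.} Put $\vartheta(\zeta)=\sum_{j\in\Z}p^{j^2}\zeta^j$ and
\[
y=\frac{\vartheta(-1)\vartheta(\zeta)}{\vartheta(1)\vartheta(-\zeta)},\qquad
\mu=\frac{\vartheta(-1)^4}{\vartheta(1)^4},\qquad
\theta_2^4=16p\prod_{l\ge1}(1-p^{2l})^4(1+p^{2l})^8 .
\]
By Jacobi's identities, $p\partial_p\log\mu=-\theta_2^4$ and
$\mu^{-1/2}=\prod_l\big(\frac{1+p^{2l-1}}{1-p^{2l-1}}\big)^4$.
Since $p$ is odd in $q$, it follows that $U_-/U_+=\mu$.

As a function of $\zeta$, $y$ has degree $2$ on $\C^*/p^{4\Z}$, and satisfies $y(\zeta^{-1})=y(\zeta)$ and $y(p^2\zeta)=-y(\zeta)$. The heat equation $p\partial_p\vartheta=(\zeta\partial_\zeta)^2\vartheta$ gives $y=1+\frac18\theta_2^4(\log\zeta)^2+\dots$ near $\zeta=1$. Put $\wp(\zeta)=\sum_{j\in\Z}p^{4j}\zeta/(1-p^{4j}\zeta)^2$. Comparing the pole at $\zeta=1$ and the value at $\zeta=p^2$, we find
\[
\theta_2^4\,\frac{y+1}{y-1}=16\big(\wp(\zeta)-\wp(p^2)\big).
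\]
Replacing $\zeta$ by $p^2\zeta$ gives
\begin{equation}\label{lambert}
\theta_2^4\,\frac{y-1}{y+1}=16\big(\wp(p^2\zeta)-\wp(p^2)\big)=16\sum_{l\ge1}\ \sum_{j\ge1\text{ odd}}l(T_l-2)p^{2jl}.
\end{equation}
Now let $\zeta+\zeta^{-1}=2+8\kappa$, so that $\zeta/(1-\zeta)^2=1/(8\kappa)$. The logarithmic derivatives of \eqref{products} are
\begin{gather*}
p\partial_p\log q=1+8\kappa\sum_{j,l\ge1}(-1)^jlT_lp^{2jl}=8\kappa\big(\wp(\zeta)-\wp(p^2\zeta)\big)=\frac{2\kappa\,\theta_2^4}{y-y^{-1}},\\
p\partial_p\log U_\pm=\frac{\theta_2^4}2\Big(\pm1+\frac{y-1}{y+1}\Big).
\end{gather*}
Their ratio gives $2\kappa\Theta U_\pm=(y^{\pm1}-1)U_\pm$. This is the first equation of \eqref{system}, with
\begin{equation}\label{z}
\kappa z=\frac{y-1}{y+1}.
\end{equation}

\emph{Step 2: rewriting the other equations.} Give weight $1$ to $U_\pm$ and $P$, and weight $0$ to $y$ and $\mu$. Let $\delta$ be the derivation acting on quantities of weight $w$ as $w+2\kappa\Theta$. Then $\delta U_\pm=y^{\pm1}U_\pm$. Put $\eta=y^2$, $Z=U_+-U_-$, and
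\begin{gather*}
\sL=\frac{\eta+1}{\eta-1}Z,\qquad\sM=\frac{2y}{\eta-1}Z,\qquad\sN=\sL+U_++U_-,\\
\tau=\frac12+\frac{\delta y}{\eta-1}=\frac12-\frac\mu{2\eta}\frac{d\eta}{d\mu}.
\end{gather*}
These are power series in $q$, and $\sM$, $\sN$ are invertible. Differentiating the definitions gives
\begin{equation}\label{LMN}
\delta\sL=\frac{\sL\sN}{\sM}+\sM-2\tau\sM,\quad
\delta\sM=\sN+\sL-2\tau\sL,\quad
\delta\sN=\frac{2\sL\sN}{\sM}-2\tau\sM .
\end{equation}
For $\Pi=P/(4\kappa)$, the last two equations of \eqref{system} read
\[
(\delta\mp1)^3\Pi=\frac{(y\mp1)^3}{\eta-1}\big(U_+\pm y^{-1}U_-\big).
\]
Taking the half-difference and the half-sum turns them into
\begin{equation}\label{Pi}
(3\delta^2+1)\Pi=\sN+\sL,\qquad(\delta^3+3\delta)\Pi=\frac{\sL\sN}{\sM}+\sM .
\end{equation}

\emph{Step 3: Painlev\'e VI.} The function $y$ is Jacobi's $\operatorname{dn}$ with complementary modulus $\sqrt\mu$, evaluated at a constant multiple of a period. Equivalently, the integral
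$\int_1^\eta(x(x-1)(x-\mu))^{-1/2}dx$
is a constant multiple of a period. By the theorem of Picard and Fuchs (see \cite{Ma}), $\eta(\mu)$ then satisfies
\[
\eta''=\frac12\Big(\frac1\eta+\frac1{\eta-1}+\frac1{\eta-\mu}\Big)\eta'^2-\Big(\frac1\mu+\frac1{\mu-1}+\frac1{\eta-\mu}\Big)\eta'+\frac{\eta(\eta-1)}{2\mu(\mu-1)(\eta-\mu)}.
\]
Substituting $\mu\eta'=(1-2\tau)\eta$, we obtain
\[
-\mu\frac{d\tau}{d\mu}=\Big(\tau-\frac12\Big)^2\frac{\eta^2-\mu}{(\eta-1)(\eta-\mu)}+\Big(\tau-\frac14\Big)\frac{\mu(\eta-1)}{(\mu-1)(\eta-\mu)}.
\]
Multiply by $2Z$. The left side becomes $\sM\,\delta\tau$. The two fractions become $2\sL-\sM^2/\sN$ and $2\sL-\sM^2/\sN-\sN$. Thus
\[
\sM\,\delta\tau=\tau^2\big(2\sL-\sM^2/\sN\big)-\big(\tau-\tfrac14\big)\sN .
\]
Put $G=(\tau\sM)^2/\sN$. Together with \eqref{LMN}, the last equation gives
\[
\delta(\tau\sM)=\tfrac14\sN+\tau\sL-G,\qquad\delta G=\tfrac12\tau\sM .
\]
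Now set $\Pi=\frac14\sL-\frac18\sN+\frac32G$. Then
\[
\delta\Pi=\frac{\sM}4+\frac{\tau\sM}2,\qquad
\delta^2\Pi=\frac{\sL}4+\frac{3\sN}8-\frac G2,\qquad
\delta^3\Pi=\frac{\sL\sN}{\sM}+\frac{\sM}4-\frac{3\tau\sM}2,
\]
and both equations \eqref{Pi} follow.
\end{proof}

\subsection{Proof of Theorem \ref{initial} and positivity}
The formula for $\Theta^3P$ follows from the first two equations of \eqref{system} and Proposition \ref{solution}. By \eqref{moment}, the vector $\xi$ of Lemma \ref{magic} specializes to an element of $\A$, hence to $\xi_+$. So that lemma and Proposition \ref{spheres} give
\[
2\sum_j\W_{2,2j}q^j=\lambda_+=U_++\lambda_0,\qquad2\sum_j\W_{4,2j}q^j=(\xi_+,\xi_+).
\]
It remains to apply \eqref{lambda0} and Lemma \ref{characters}.\qed

\begin{proposition}\label{positive}
We have $\W_{2,0}=1$. For all $j\ge1$ we have $\W_{2,2j}>0$, $\W_{4,2j}>0$ and $P_j\ge0$.
\end{proposition}

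\begin{proof}
All the exponents in \eqref{products} are non-negative integers. Hence $p(q)$ has non-negative coefficients, and $U(q)$ has positive ones.

We claim that $z$ has non-negative coefficients. For $k=4$ this is clear from $z=\Theta\log U$. For $k\ge5$, combining \eqref{z}, \eqref{lambert} and the first line of \eqref{products} gives
\[
z=\frac{4^{k-4}q}\kappa\ \prod_{l\ge1}\frac{(1+p^{2l})^{4\kappa T_l-8}}{(1-p^{2l})^4}\ \sum_{l\ge1}\ \sum_{j\ge1\text{ odd}}l(T_l-2)p^{2jl-2}.
\]
Here $4\kappa T_l\ge12$, which proves the claim. The assertions now follow from Theorem \ref{initial}.
\end{proof}

\section{Proof of main results}\label{sect-proof}

\subsection{Recursion for $\W_{m,n}$}
Fix even integers $m\ge6$ and $n\ge2$, and put $R=m-2$. A \emph{splitting} is an ordered decomposition $(m,n)=(m_1,n_1)+(m_2,n_2)$ with even $m_i\ge2$ and even $n_i\ge0$. For a splitting put $r_i=m_i-1$, so that $r_1+r_2=R$, and
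\[
\sigma=\frac{r_2n_1-r_1n_2}n,\qquad
\omega=1+\sigma^2+\frac{2(R-2)}{R^2}(r_2-r_1)\sigma+\frac{8r_1r_2}{R^2(R-1)}.
\]
Completing the square in $\sigma$ and using $|r_2-r_1|\le R$, we get
\begin{equation}\label{omega}
\omega\ge1-\frac{(R-2)^2}{R^2}\ge\frac2R .
\end{equation}
For a function $f$ of a splitting and a function $g$ of an integer $j$, write
\begin{align*}
[f]&=\sum_{\text{splittings}}\binom R{r_1}\,f\ \W_{m_1,n_1}\W_{m_2,n_2},\\
\{g\}&=\sum_{j=1}^{n/2}g(j)\,P_j\,\big(jR+(1+2\kappa j)(n-2j)\big)\,\W_{m-2,n-2j}.
\end{align*}

\begin{theorem}\label{recursion}
For even $m\ge6$ and $n\ge2$,
\[
8\,\W_{m,n}=\big[\,n\omega+2\kappa n_1n_2\,\big]+\Big\{(R-4)j+\frac{R^2j^2}n\Big\}.
\]
\end{theorem}

\begin{proof}
We work on $Y$, and let $\W'_{m,n}$ be the sum of $W'(D)$ over $\LL^{m,n}_\R$. Sum the identity of Theorem \ref{quadratic} over $\LL^{m,n}_\R$, using \eqref{moment} and \eqref{pairing}. Since $Rn_1=n(r_1+\sigma)$ and $Rn_2=n(r_2-\sigma)$, the result is
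\begin{equation}\label{R1}
8\W_{m,n}+4(R-4)\W'_{m,n}=\Big[\,n+\frac nR\big(2r_1r_2+(r_2-r_1)\sigma\big)+2\kappa n_1n_2\Big].
\end{equation}

Next take the coefficient of $Q^Du^{R-2}/(R-2)!$ in \eqref{S1}, for $a\in\{-K,C\}$ and $b=C$, and sum it in the same way. The term $\Phi_{abv}$ does not contribute, as $R>2$. The term $\la\Phi_{ab},F_u\ra$ gives $\frac12\{j\}$ for $a=-K$, and $\frac12\{j^2\}$ for $a=C$. With $a_i=aD_i$ and $b_i=bD_i$, the symmetrized right side is
\[
\frac1{2R(R-1)}\big[\,r_1r_2(a_1b_2+a_2b_1)-r_2(r_2-1)a_1b_1-r_1(r_1-1)a_2b_2\,\big].
\]
Expressing $n_1,n_2$ through $\sigma$, we obtain for the two choices of $a$
\begin{align}
2\W'_{m,n}+\tfrac12\{j\}&=\frac n{2R^2}\Big[\frac{R+2}{R-1}\,r_1r_2-(r_2-r_1)\sigma\Big],\label{R2}\\
\tfrac12\{j^2\}&=\frac{n^2}{2R^2}\Big[\frac{r_1r_2}{R-1}-\sigma^2\Big].\label{R3}
\end{align}
Subtract from \eqref{R1} equation \eqref{R2} multiplied by $2(R-4)$, and equation \eqref{R3} multiplied by $2R^2/n$. The number $\W'_{m,n}$ cancels, and the stated formula remains.
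\end{proof}

\subsection{An upper bound}
Let $X$ be a conic bundle with $s$ singular fibers, and identify $H_2(X)$ with the lattice of the plane blown up at $s+1$ points. Let $D$ be a class of bi-level $(m,n)$ with $m\ge2$ and $GW(D)\ne0$, having degree $d$ and multiplicities $a_i$.

We have $GW(D)\prod a_i!\le GW_{\P^2}(d)$, because the $a_i$ branches at a multiple point can be moved through $a_i$ nearby points in any order; see the proof of \cite[Lemma 5]{IKS1}. Also $GW_{\P^2}(d)\le\mathrm{const}^d(3d-1)!$ by \cite{DI}. Since $3d-1=(m-1)+\sum a_i$, it follows that $GW(D)\le\mathrm{const}^d(m-1)!$.

The class $-K+rC$ is ample for large $r$, so $d=O(m+n)$. In particular, the number of such classes $D$ is polynomial in $m+n$. Thus, for fixed $m\ge2$ and $n$,
\begin{equation}\label{upper}
\sum_{D\in\LL^{tm,tn}}GW(D)\le e^{O(t)}(tm-1)!\,.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
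Clearly $\W_{m,0}=0$ for $m\ge4$. By \eqref{omega} and Proposition \ref{positive}, all the coefficients in Theorem \ref{recursion} are non-negative, and the coefficient of each splitting is positive. Using the splitting $(2,0)+(m-2,n)$ and induction on $m$, we get $\W_{m,n}>0$ for all even $m,n\ge2$.

Put $h_{m,n}=\W_{m,n}/(m-1)!$. Keeping only one splitting in Theorem \ref{recursion} and using \eqref{omega}, we obtain for $m\ge6$
\[
h_{m,n}\ge\frac{h_{m_1,n_1}h_{m_2,n_2}}{2m^2}.
\]
Now fix $(m,n)$ and let $b_t=\log h_{tm,tn}$. Then
\[
b_{t+t'}\ge b_t+b_{t'}-2\log(t+t')-\mathrm{const}\qquad\text{for all }t,t'\ge1 .
\]
The de Bruijn--Erd\H os lemma \cite{BE} extends Fekete's lemma to a non-decreasing error term $\varphi(t+t')$ with $\sum\varphi(t)/t^2<\infty$. It shows that $b_t/t$ has a limit in $(-\infty,+\infty]$. The limit is finite by \eqref{upper}, since $W_L\le GW$. Stirling's formula gives the asymptotics of $\log W_L(tD)$, and \eqref{upper} gives the comparison with $\log GW(tD)$.\qed

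\subsection{Proof of Theorem \ref{all-bundles}}
The surface $X$ has $s\ge10$ singular fibers. It is obtained from a relatively minimal real conic bundle $X_0$ by blowing up real points and conjugate pairs. The real locus of $X_0$ is a union of spheres, a torus or a Klein bottle \cite[Theorem 2.2.2]{FK}.

On each component carrying an odd number of real blown-up points, undo one of these blow-ups. The numbers $W_L$ of the resulting surface are numbers $W_L$ of $X$ in pulled-back classes, of the same bi-level. An even number $2k$ of singular fibers is left. In the spherical case, each contraction takes place on a component with at least three singular fibers, so $2k\ge2s/3$. In the other cases $2k\ge s-1$. Hence $k\ge4$.

Next, merge the remaining real blown-up points in adjacent pairs and turn each pair into a conjugate one. If the real locus is now a torus or a Klein bottle, move one conjugate pair into a real fiber and cross the corresponding wall, which pinches the real circle of that fiber.

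Each of these wall-crossings increases $\chi(X_\R)$ by $2$, pinches a non-separating circle, and has vanishing class orthogonal to $K$ and $C$. By Proposition \ref{wall}, none of them increases the sum of $|W_L|$ over a bi-level. The final surface satisfies the assumptions of Proposition \ref{spheres}. Therefore, on $X$,
\[
\sum_{D\in\LL_\R^{m,n}}|W_L(D)|\ge\W_{m,n}
\]
for all even $m,n\ge2$. Theorem \ref{main} and \eqref{upper} complete the proof.\qed

\section{Concluding remarks}\label{sect-concluding}

\subsection{Tables}
Table \ref{values} is computed from Theorems \ref{initial} and \ref{recursion}. As a check on Proposition \ref{solution}, the entries $\W_{2,4}$ can also be found directly from the definition of $\lambda_+$. For $k=5$, the classes of bi-level $(1,2)$ have arithmetic genus $0,1,2$ and $GW=1,12,96$. They give $2\W_{2,4}=448+160\cdot12+2\cdot96=2560$.

\begin{table}[h]
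\caption{The numbers $\W_{m,n}$}\label{values}
\begin{tabular}{|c|rrr||rrr|}
\hline
&\multicolumn{3}{c||}{$k=4$}&\multicolumn{3}{c|}{$k=5$}\\
$m\backslash n$&2&4&6&2&4&6\\
\hline
2&16&48&192&64&1280&40960\\
4&64&1024&8448&256&24576&1474560\\
6&256&20480&424960&1024&458752&64618496\\
\hline
\end{tabular}
\end{table}

\subsection{Non-minimal surfaces}\label{open}
Theorem \ref{all-bundles} applies in particular to the plane blown up at eleven or more real points. It produces many real curves in each positive even bi-level, but does not say in which classes they lie. The conjecture of \cite{IKS2} concerns individual ample classes, and is not proved here. Our method uses real Picard number two, which is what reduces the initial values of the recursion to the ordinary differential system \eqref{system}.

\end{document}
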